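# When the zigzag bound for convex geometric hypergraphs is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füredi, Jiang, Kostochka, Mubayi and Verstraëte proved that, for even $r$, an $n$-vertex $r$-uniform convex geometric hypergraph with no zigzag path of $k$ edges has at most $\frac{(k-1)(r-1)}{r}\binom{n}{r-1}$ edges. They showed that the coefficient is sharp for $k\equiv1\pmod r$ and left the other cases with $r\ge4$ open. We improve the coefficient in all of these cases when $r\ge8$, and we determine the best coefficient up to $o(\sqrt{r\log r})$, uniformly in $k$. The largest loss has order $\sqrt{r\log r}$. In contrast, the original coefficient is sharp for $r=4$ and all $k\ge12$, and for $r=6$ and all large $k\equiv4\pmod6$.

## 1. Introduction

This paper concerns a geometric Turán problem for tight paths. A *tight $k$-path* in an $r$-graph is a sequence of distinct vertices $v_0v_1\dots v_{k+r-2}$ in which every $r$ consecutive vertices form an edge. Kalai conjectured (see [2]) that an $n$-vertex $r$-graph with no tight $k$-path has at most $\frac{k-1}{r}\binom n{r-1}$ edges, extending the Erdős–Gallai theorem [1]. Füredi, Jiang, Kostochka, Mubayi and Verstraëte [3] obtained a weaker bound by the method of a theorem on convex geometric hypergraphs. Kalai's conjecture has since been proved by Mubayi and Verstraëte [7], who credit the proof to GPT-6 Astra. That result does not control the order of the vertices, so it leaves the geometric problem open.

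**Convex geometric hypergraphs.** A *convex geometric hypergraph*, or *cgh*, is an $r$-graph on the vertex set $\Omega_n$ of a convex $n$-gon. Throughout, $r$ is even.

**Definition 1.1** (Zigzag paths [3]). A *$k$-zigzag* $\mathsf P_k^r$ is a tight $k$-path whose vertices appear clockwise in the order
$$v_0,v_r,v_{2r},\dots;\quad \dots,v_{2r+1},v_{r+1},v_1;\quad v_2,v_{r+2},\dots;\quad\cdots\quad;\ \dots,v_{2r-1},v_{r-1}.$$

Let $\mathrm{ex}_\circlearrowright(n,\mathsf P_k^r)$ be the largest size of an $r$-uniform cgh on $\Omega_n$ with no $k$-zigzag, and let
$$z(k,r)=\lim_{n\to\infty}\mathrm{ex}_\circlearrowright(n,\mathsf P_k^r)\Big/\binom n{r-1}.$$
The existence of the limit is noted in [3]. We do not need it, since our upper bounds hold for the upper limit and our lower bounds for the lower limit. The main theorem of [3] states that
$$\mathrm{ex}_\circlearrowright(n,\mathsf P_k^r)\le\frac{(k-1)(r-1)}r\binom n{r-1}.\tag{1}$$
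The case $r=2$ is due to Perles (see [3, 6]) and is asymptotically sharp for every $k$. For $r\ge4$, it is shown in [3] that (1) is asymptotically sharp when $k\equiv1\pmod r$, and all other values of $z(k,r)$ are left open, including $z(2,4)$.

The only earlier improvement of (1) that we know of is $z(2,r)\le\frac12$, from [4]. For two triangles with a common side, the analogue of $z(2,r)$ is $4/9$, by an upper bound of Füredi, Mubayi, O'Neill and Verstraëte and a construction of Damásdi and N. Frankl (see [5]).

Our first result improves (1) for every $n$.

**Theorem 1.2.** *Let $n\ge r\ge6$ and $k\not\equiv1\pmod r$. If $r=6$, suppose also that $k\not\equiv4\pmod6$. Then*
$$\mathrm{ex}_\circlearrowright(n,\mathsf P_k^r)\le\Big(k-1-\frac1{128}\Big)\frac{r-1}r\binom n{r-1}.$$

The exclusions are necessary.

**Theorem 1.3.**

1. *$z(2,4)=\frac38$ and $z(3,4)=\frac34$.*
2. *$z(k,4)=\frac34(k-1)$ for all $k\ge5$ with $k\notin\{7,11\}$.*
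3. *$z(k,6)=\frac56(k-1)$ for all $k\ge34$ with $k\equiv4\pmod6$.*

These theorems decide whether (1) is asymptotically sharp for all but eight pairs $(k,r)$. In particular, for $k\ge29$ it is sharp if and only if $k\equiv1\pmod r$, or $r\le4$, or $r=6$ and $k\equiv4\pmod6$.

For large $r$, the results of [3] locate $z(k,r)$ in an interval of length about $r$. We find the second-order term. Let $W$ be standard Brownian motion on $[0,1]$, extended by $W(s+1)=W(s)+W(1)$, and put
$$\mu(\theta)=\mathbb E\max_{0\le s\le1}\big(W(s+\theta)-W(s)\big).$$
This function is continuous on $[0,1]$, zero at $0$ and $1$, and positive in between.

**Theorem 1.4.** *Let $t\in\{0,\dots,r-1\}$ be the residue of $k-1$ modulo $r$. As $r\to\infty$, uniformly in $k$,*
$$z(k,r)=\frac{(k-1)(r-1)}r-\big(\mu(t/r)+o(1)\big)\sqrt{\tfrac12\,r\log r}.$$

**Organization.** Section 2 iterates the extension step of [3] to obtain chains of edges. Section 3 uses them to prove Theorem 1.2. Section 4 gives a general method for constructing zigzag-free cghs. Theorems 1.3 and 1.4 are proved in Sections 5 and 6.

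**Notation.** From now on $r\ge4$ and $k-1=qr+t$ with $0\le t<r$. We identify $\Omega_n$ with $\mathbb Z_n$, and *left* and *right* mean anticlockwise and clockwise. A *labelled* $r$-set $x=(x_j)_{j\in\mathbb Z_r}$ lists its vertices clockwise. Its *gap* $g_j$ is the clockwise distance from $x_j$ to $x_{j+1}$.

A *line* is an $(r-1)$-set with one marked gap, so there are $L=(r-1)\binom n{r-1}$ lines. The $r$-sets *on* a line are those obtained by inserting a vertex into the marked gap. Deleting $x_j$ from $x$ gives the *$j$-line* of $x$, whose marked gap has length $G_j=g_{j-1}+g_j$. On a $j$-line, *ahead* or *forward* means to the right if $j$ is even and to the left if $j$ is odd.

In these terms, a $k$-zigzag is a sequence of labelled edges $x^0,\dots,x^{k-1}$ in which each $x^{i+1}$ is ahead of $x^i$ on the $i$-line of $x^i$.

## 2. Chains of zigzags

Let $k\ge2$ and let $H$ be a cgh with no $k$-zigzag. A *state* is a pair $(x,j)$, where $x$ is a labelled edge and $j$ is an integer, called the *time*. If there is an edge ahead of $x$ on its $j$-line, let $x'$ be the nearest one, and call $(x',j+1)$ the *successor* of $(x,j)$. This is the injection of [3, Section 2]. It partitions the states into maximal sequences
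$$(x^{a+1},a+1),\dots,(x^b,b),$$
which we call *chains*. A chain *starts* at the first edge of an $a$-line and *ends* at the last edge of a $b$-line.

**Proposition 2.1.**

1. *If a chain contains a state with even time $p$, then $b\le p+k-2$.*
2. *Fix $j$, and regard a line containing an edge as a $j$-line. Exactly one chain with $a=j$ starts on it, and exactly one with $b=j$ ends on it. Each pair of consecutive edges on it is used by exactly one step from time $j$ to time $j+1$.*

*Proof.* After shifting the labels by $p$, the states from time $p$ onward form a zigzag with $b-p+1$ edges. This gives the first part, and also shows that chains are finite. The second part follows from the definition. ∎

Shifting all times and labels by $2$ permutes the chains. The set $\mathcal C$ of chains with $a\in\{0,1\}$ contains one chain from each orbit, and all its chains have $b\le k$. Call a chain in $\mathcal C$ *full* if $b\in\{k-1,k\}$, and put
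$$D=k-1-\frac{r|H|}L.$$

**Proposition 2.2.** *For each $a\in\{0,1\}$, all but at most $DL$ lines are the start of a full chain with that $a$. For each $b\in\{k-1,k\}$, all but at most $DL$ lines are the end of a full chain with that $b$.*

*Proof.* Let $L'$ lines contain an edge, and let $S$ chains of $\mathcal C$ fail to be full. There are $2r|H|$ orbits of states, so $\sum_{\mathcal C}(b-a)=2r|H|$. Of the $2L'$ chains in $\mathcal C$, half have $a=1$, and half have $b$ even. Hence $2r|H|\le(2k-2)L'-2S$, which gives $(L-L')+S\le DL$. ∎

## 3. Proof of Theorem 1.2 on the strict bound

Suppose that $D<1/128$. We compare the gaps at the start and at the end of the full chains.

Let $u=n/(r-1)$. All sums of lengths in this section are divided by $Lu$. In a uniformly random line, the gap in any given position has mean $u$ and mean square at most $2u^2$. By the Cauchy–Schwarz inequality, its sum over at most $DL$ lines is therefore at most $\sqrt{2D}$. Put $\gamma=2\sqrt{2D}<\frac14$.

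Over the lines containing an edge, let $\alpha$ be the sum of the distances from the left end of the marked gap to the leftmost edge. Define $\beta$ in the same way on the right. Let $m_j\ge0$ be the total distance moved by $x_j$ in the full chains. By Proposition 2.1,
$$\sum_{j\text{ even}}m_j\le1-\alpha-\beta,\qquad\sum_{j\text{ odd}}m_j\le1-\alpha-\beta.\tag2$$

A chain with $a=0$ starts at a leftmost edge, and one with $a=1$ starts at a rightmost edge. By Proposition 2.2, the sum of $g_i$ over the first edges of the full chains lies in $[2-s_i-\gamma,\,2-s_i]$, where
$$(s_{-1},s_0,s_1)=(1-\alpha,\ \alpha+\beta,\ 1-\beta)$$
and all other $s_i$ are zero. Full chains end with $b\equiv t$ or $t+1\pmod r$. So the sum of $g_i$ over their last edges lies in $[2-f_i-\gamma,\,2-f_i]$, where
$$(f_{t-1},f_t,f_{t+1})=\begin{cases}(1-\alpha,\ \alpha+\beta,\ 1-\beta)&\text{if $t$ is odd,}\\(\beta,\ 2-\alpha-\beta,\ \alpha)&\text{if $t$ is even,}\end{cases}$$
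and all other $f_i$ are zero. Even gaps shrink along a chain and odd gaps grow. Thus, for every $i\in\mathbb Z_r$,
$$\big|f_i-s_i-(-1)^i(m_i+m_{i+1})\big|\le\gamma.\tag3$$

**Case 1: $t=1$.** Since $r\ge6$, (3) with $i=3$ and $i=-2$ gives $m_3,m_{-1}\le\gamma$. Taking $i=2$ and $i=-1$ then gives $m_2\ge1-\beta-2\gamma$ and $m_0\ge1-\alpha-2\gamma$. As $4\gamma<1$, this contradicts (2).

**Case 2: $t=r-1$.** Taking $i=2$ and $i=-3$ gives $m_2,m_{-2}\le\gamma$. Taking $i=1$ and $i=-2$ then gives $m_1\ge1-\beta-2\gamma$ and $m_{-1}\ge1-\alpha-2\gamma$. Again this contradicts (2).

**Case 3: $2\le t\le r-2$.** Here $f_0=0$, so $\alpha+\beta+m_0+m_1\le\gamma$. In particular $f_i\le\gamma$ for all odd $i$. Taking $i=\pm1$ gives $m_2,m_{-1}\ge1-3\gamma$, and then $i=\pm2$ gives $f_2,f_{-2}\ge1-4\gamma>0$. The distinct even residues $2$ and $-2$ therefore both lie in $\{t-1,t,t+1\}$. This forces $r=6$ and $t=3$, which was excluded.

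Hence $D\ge1/128$, which is the theorem. ∎

## 4. Zigzag-free constructions

### 4.1 Schemes

A *scheme* on $\Omega_M$ is a finite collection of *cells* and *wires*. Each cell lies over an $r$-set and each wire lies over a line. A cell is attached to at least one wire, and it has at most one wire over each of the $r$ lines through its $r$-set, and no others. The cells attached to one wire lie over distinct $r$-sets.

A *$k$-walk* is a sequence of labelled cells $c_0,\dots,c_{k-1}$ with the following property for each $i<k-1$. If $c_i$ has a wire over its $i$-line, then $c_{i+1}$ is attached to that wire ahead of $c_i$. Otherwise $c_{i+1}=c_i$.

**Proposition 4.1.** *If a scheme on $\Omega_M$ has $m$ cells, at most $Q$ wires over each line, and no $k$-walk, then*
$$z(k,r)\ge\frac{(r-1)!\,m}{QM^{r-1}}.$$

*Proof.* Let $\Lambda$ be the set of lines of $\Omega_M$, and let $N$ be large. Replace each vertex by an arc of $K=Q^{|\Lambda|}N$ vertices, identified with $\mathbb Z_Q^\Lambda\times\mathbb Z_N$. Write the coordinates of a vertex $y$ as $y^\lambda$ ($\lambda\in\Lambda$) and $y^*$.

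A line of $\Omega_{MK}$ with its vertices in distinct arcs lies over some $\lambda\in\Lambda$. Its *class* is the sum of the $\lambda$-coordinates of its vertices. Assign distinct classes to the wires over $\lambda$, and say that the lines in such a class *belong* to that wire. Also assign distinct elements $\kappa_c\in\mathbb Z_N$ to the cells.

Fix a labelling of a cell $c$, with wires over its $j$-lines $\lambda_j$ for $j\in J$. Let $\phi_j(y)\in\mathbb Z_Q^{|\Lambda|-|J|+1}$ list, in a fixed order, the coordinates $y^\lambda$ with $\lambda\notin\{\lambda_i:i\in J\setminus\{j\}\}$. Let $H_c$ consist of the tuples $(y_0,\dots,y_{r-1})$ in the arcs of $c$ such that:

- (a) for each $j\in J$, the $j$-line belongs to the corresponding wire of $c$;
- (b) $\sum_{j\in J}\phi_j(y_j)=0$;
- (c) $\sum_{j\in J}y_j^*=\kappa_c$.

Every line belonging to a wire of $c$ contains exactly one member of $H_c$. Indeed, if $y_j$ is missing, then (a) determines $y_j^{\lambda_i}$ for $i\in J\setminus\{j\}$, and (b) and (c) determine the other coordinates. So $|H_c|=K^{r-1}/Q$.

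Delete from each $H_{c'}$ the members that satisfy equation (c) of another cell $c$, viewed as an equation on the vertices in the arcs it involves. If the two equations involve the same arcs, they are incompatible. Otherwise they are independent, and at most a fraction $1/N$ is deleted for each $c$. The union $H$ of what remains has $(1-O(1/N))mK^{r-1}/Q$ edges.

Suppose that $x\in H_c$ and $x'\in H_{c'}$ are distinct edges of $H$ on a common line. If one of the two cells has no wire in this direction, then both edges satisfy its equation (c), so $c=c'$. Otherwise both cells are attached to the wire to which the line belongs, and $c\ne c'$. A $k$-zigzag in $H$ would therefore give a $k$-walk. Let $N\to\infty$, and use monotonicity in $n$. ∎

### 4.2 Slabs

The following construction is in the spirit of the one for short crossing paths in [4]. Let $\xi_j$, $j\in\mathbb Z_r$, be independent exponential variables of mean $1$, and put
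$$X_j=\frac1{\xi_{j-1}+\xi_j},\qquad I_p=\{p,\dots,p+t-1\},\qquad\Delta(P)=\mathbb E\max_{p\in P}\sum_{j\in I_p}(1-X_j)$$
for nonempty $P\subseteq\mathbb Z_r$. Note that $\mathbb EX_j=1$.

**Proposition 4.2.** $z(k,r)\ge\frac{r-1}r\big(k-1-\Delta(\mathbb Z_r)\big)$.

*Proof.* Fix large integers $M$ and $C$, and a labelling of each $r$-set $x$ of $\Omega_M$. Put
$$c_j(x)=\Big\lfloor\frac C{G_j-1}\Big\rfloor,\qquad w(x)=\min_p\sum_{j=p}^{p+k-2}c_j(x).$$
Replace each vertex by an arc of $K$ vertices. The $r$-sets over $x$ form a box $[K]^r$, on which we define $F(y)=\sum_j(-1)^jc_j(x)y_j$.

For each box and each integer $f$, put a cell over every $y$ with $f\le F(y)<f+w(x)$. Put a wire over each line through these cells, and attach to it all of these cells that lie on the line. Use separate wires for different boxes and different $f$. A $k$-walk would keep the box and $f$ fixed while changing $F$ monotonically by at least $w(x)$, so there is none.

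There are $K^r\sum_xw(x)$ cells. Each box puts at most $c_j(x)K+w(x)$ wires over each of its $j$-lines, so each line carries at most $CK+O_{M,C}(1)$ wires. Apply Proposition 4.1 on $\Omega_{MK}$ and let $K$, $C$ and $M$ tend to infinity in turn. Fatou's lemma gives
$$z(k,r)\ge\frac1r\,\mathbb E\min_p\sum_{j=p}^{p+k-2}SX_j,\qquad S=\sum_j\xi_j,$$
because $(\xi_j/S)_j$ are the gaps of $r$ uniform points on a circle of length $1$. This vector is independent of $S$, and $\mathbb ES^{-1}=1/(r-1)$. So the right side equals $\frac{r-1}r\,\mathbb E\min_p\sum_{j=p}^{p+k-2}X_j$, as required. ∎

For $t=0$ this reproves the sharpness of (1) when $k\equiv1\pmod r$.

## 5. Proof of Theorem 1.3 on small uniformities

### 5.1 Two and three edges

Let $r=4$, and call a line *long* if its marked gap is at least $n/2$. There are $(\frac34+o(1))\binom n3$ long lines. Since $G_0+G_2=G_1+G_3=n$, each opposite pair of lines through an edge includes a long line.

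If $k=2$, each line contains at most one edge and each edge is on at least two long lines. So $z(2,4)\le\frac38$.

If $k=3$, no edge has another edge to its left on both its $j$-line and its $(j+1)$-line, since it would be the middle edge of a zigzag. Each edge is therefore leftmost on both lines of an opposite pair, and hence on a long line. So $z(3,4)\le\frac34$.

The sum $g_0+g_2$ strictly decreases along a zigzag. For even $n$, the $4$-sets with $g_0+g_2=n/2$ thus give $n(n-2)^2/16$ edges with no $2$-zigzag. For odd $n$, those with $g_0+g_2=(n\pm1)/2$ give $n(n-1)(n-3)/8$ edges with no $3$-zigzag. This proves part 1.

### 5.2 Heights

We certify that a scheme has no $k$-walk by giving each wire two *heights*, which change only at cells.

- The *even height* is nondecreasing from left to right. It runs from $0$ to the largest even number at most $k$.
- The *odd height* is nondecreasing from right to left. It runs from $1$ to the largest odd number at most $k$.

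For a labelled cell, let $J$ be the $r$-periodic set of integers $j$ for which it has a wire over its $j$-line. On that wire, let $h_j$ and $h_j'$ be the height of the parity of $j$ just before and just after the cell, in the forward direction. We require, in every labelling,
$$h'_j=h_i+(j-i)\quad\text{for consecutive elements $i<j$ of }J.\tag4$$

**Proposition 5.1.** *A scheme with such heights has no $k$-walk. This remains true if some cells are omitted, with the heights still changing at their positions.*

*Proof.* For a labelled cell $c$, put $\omega(c,i)=h_j+(i-j)$, where $j$ is the largest element of $J$ less than $i$. Then $\omega(c,0)\ge2$, and (4) gives $\omega(c,i)\le k$.

Consider a $k$-walk. If $c_i$ has no wire over its $i$-line, then $\omega(c_{i+1},i+1)=\omega(c_i,i)+1$. Otherwise
$$\omega(c_i,i)=h_i'(c_i)\le h_i(c_{i+1})=\omega(c_{i+1},i+1)-1.$$
Hence $\omega(c_{k-1},k-1)\ge k+1$, a contradiction. ∎

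It is convenient to check both parities at once. Call a wire over a $j$-line *even* or *odd* according to $j$. Its *status* is $(h,\bar h)$, where $h$ is its height of that parity and $\bar h$ is $k$ minus its other height. Both coordinates must be nondecreasing in the forward direction. Condition (4) for all labellings becomes
$$h_j'=h_i+(j-i),\qquad\bar h_i'=\bar h_j+(j-i)\tag5$$
for consecutive $i<j$ in $J$, in one labelling. Two special cases will be used often:

- A *single* cell, which has one wire, adds $(r,r)$ to its status.
- Suppose a cell has two wires, at $i$ and $j=i+e$. The new status of $j$ is the old status of $i$ plus $(e,r-e)$. The new status of $i$ is the old status of $j$ plus $(r-e,e)$.

An *end cell* lies over a labelled $r$-set with $g_{-1}=1$ and has wires over its $(-1)$-line and its $0$-line. Such cells play the part of the edges with short gaps in [3, Section 4]. An end cell is first on both of its wires, and it is last on both when the parity is reversed. Reversing the parity replaces $(h,\bar h)$ by $(k-\bar h,k-h)$. Rule (5) therefore gives the following statuses at the start and finish of the part of a wire between its end cells.

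| Case | End cell | Even start | Even finish | Odd start | Odd finish |
|---|---|---|---|---|---|
| $r=4$, $k$ even | absent | $(0,1)$ | $(k,k-1)$ | $(1,0)$ | $(k-1,k)$ |
| $r=4$, $k$ even | present | $(2,3)$ | $(k-2,k-3)$ | $(3,2)$ | $(k-3,k-2)$ |
| $r=4$, $k$ odd | present | $(2,4)$ | $(k-1,k-3)$ | $(3,1)$ | $(k-4,k-2)$ |
| $r=6$, $k$ even | present | $(2,5)$ | $(k-2,k-5)$ | $(5,2)$ | $(k-5,k-2)$ |

### 5.3 Placing the cells

Call the indices $-1,0,1$ the *roles* $\mathsf A,\mathsf B,\mathsf C$. A *diagram* consists of two wires of role $\mathsf A$, four of role $\mathsf B$, two of role $\mathsf C$, and a finite sequence of cells, each using at most one wire of each role. We require two things.

- Under (5), the cells take every wire from a start status to a finish status in the table, and no coordinate ever decreases.
- Either all wires have both end cells, or, within each role, exactly half have one at the start and exactly half have one at the finish.

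**Proposition 5.2.** *Suppose that a diagram exists, and that either $r=4$, or $r=6$, $k\equiv4\pmod6$ and $k\ge10$. Then $z(k,r)=(k-1)(r-1)/r$.*

*Proof.* For $r=6$ we also need a sequence of cells on four wires with indices $0,1,3,4$. A cell on wires $0$ and $3$ takes their statuses $(2,5),(5,2)$ to $(8,5),(5,8)$, and a cell on wires $4$ and $1$ does the same. Single cells then reach the finish statuses. Call this the *auxiliary sequence*. Let $T$ bound the number of cells in it and in the diagram.

Work on $\Omega_M$ with $M$ large. Call a line with marked gap $G$ *regular* if $0$, $G/2$ and the unmarked gaps differ pairwise by more than $20T$. Only $O(M^{r-2})$ lines are irregular. Put
$$F=\min_{j\text{ odd}}g_j-\min_{j\text{ even}}g_j.$$
As a real point moves forward along a regular line, $F$ is nondecreasing and has exactly one zero. If $G/2$ is less than every unmarked gap, the zero is the midpoint. Otherwise it is the point where the smallest unmarked gap equals the moving gap of the opposite parity.

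At the zero, the two smallest gaps are equal, have opposite parities, and are smaller than all others by more than $20T$. At least one of them is adjacent to the moving point. The zero does not depend on the labelling. There are two types.

*Type I: the two gaps are adjacent.* Label them $g_{-1}$ and $g_0$. The line then has role $\mathsf A$, $\mathsf B$ or $\mathsf C$, and near the zero $F=g_{-1}-g_0$. One forward step increases $F$ by $1$ in roles $\mathsf A$ and $\mathsf C$, and by $2$ in role $\mathsf B$.

Over a line of role $\mathsf B$, put the four $\mathsf B$-wires of the diagram. Over a line of role $\mathsf A$ or $\mathsf C$, put two copies, indexed by $\epsilon\in\{0,1\}$, of each of the two wires of that role. Over each $r$-set on these lines with $F=2i+\epsilon$, put the $i$th cell of the diagram. Attach it to the wires that the diagram prescribes, using copy $\epsilon$ in roles $\mathsf A$ and $\mathsf C$. Since $F$ has constant parity near the zero of a $\mathsf B$-line, each wire meets each of its cells exactly once, in the correct order.

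*Type II: $r=6$ and the two gaps are opposite.* Label them $g_0$ and $g_3$. Of the two such labellings, use the one with $x_2<x_5$ in $\{0,\dots,M-1\}$. The line is a $j$-line with $j\in\{0,1,3,4\}$, and the choice of labelling is constant along it. Near the zero, $F=g_3-g_0$ increases by $1$ per step. Use four copies of the auxiliary sequence, with the $i$th cell at $F=i$.

The margin $20T$ ensures that every regular line needed by a cell has the required type and role.

Finally, take each labelled $r$-set with $g_{-1}=1$. It is the first position on two lines. If both are regular, they have equally many wires requiring an end cell there, and we join these wires in pairs by end cells. Omit all cells, of any kind, that need an irregular line. There are $O(M^{r-2})$ of them.

By Proposition 5.1 the scheme has no $k$-walk. Every regular line carries four wires. The two heights of a wire rise by $2k-2$ in total, and by (4) each cell accounts for a total rise of $2r$. So the number of cells is
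$$\frac{4(k-1)(r-1)}r\binom M{r-1}-O(M^{r-2}).$$
Apply Proposition 4.1 with $Q=4$ and let $M\to\infty$. The matching upper bound is (1). ∎

### 5.4 Diagrams

Each row below names the wires of a cell and gives their statuses afterwards, in the same order. A star means that a single cell is first applied to that wire. Adding the same vector to all statuses preserves (5).

**The case $r=4$, $k\ge6$ even.** Start with $\mathsf A=\mathsf C=(1,0)$, $\mathsf B=(0,1)$ and $\mathsf B'=(2,3)$.

| Cell | New statuses |
|---|---|
| $\mathsf A\,\mathsf B\,\mathsf C$ | $(3,2),\ (2,1),\ (1,2)$ |
| $\mathsf A\,\mathsf B'\,\mathsf C$ | $(3,4),\ (4,3),\ (3,4)$ |

Take a second copy with $(2,2)$ added to all statuses. In this copy, $\mathsf B'$ reaches $(4,5)$ from $(0,1)$ by a single cell. Exactly half the wires of each role now have an end cell at the start.

The four $\mathsf B$-wires reach $(2,1),(4,3),(4,3),(6,5)$. The two wires of each other role reach $(3,4)$ and $(5,6)$. For every even $k\ge6$, single cells take these to finish statuses, exactly half of which in each role have an end cell.

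**The case $r=4$, $k\equiv3\pmod4$, $k\ge15$.** All wires have both end cells. Start with $\mathsf A=\mathsf C=(3,1)$ and $\mathsf B=\mathsf B'=(2,4)$.

| Cell | New statuses |
|---|---|
| $\mathsf A\,\mathsf B$ | $(5,5),\ (4,4)$ |
| $\mathsf A\,\mathsf C^*$ | $(9,7),\ (7,7)$ |
| $\mathsf A\,\mathsf B'^*$ | $(9,9),\ (10,10)$ |
| $\mathsf B^*\,\mathsf C$ | $(10,8),\ (9,11)$ |
| $\mathsf A\,\mathsf C$ | $(11,13),\ (11,11)$ |
| $\mathsf B'\,\mathsf C$ | $(14,12),\ (11,13)$ |

One more single cell on $\mathsf B$ gives the finish statuses for $k=15$. Further single cells handle larger $k$, and two copies of this sequence form a diagram. The case $k\equiv1\pmod4$ is covered by Proposition 4.2, so part 2 is proved.

**The case $r=6$, $k\equiv4\pmod6$, $k\ge34$.** All wires have both end cells. Sequence I starts with $\mathsf A=\mathsf A'=\mathsf C=(5,2)$ and $\mathsf B=(2,5)$. Sequence II starts with $\mathsf A=(5,2)$, $\mathsf B=(2,5)$ and $\mathsf C=\mathsf C'=(5,8)$.

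| I: cell | New statuses | II: cell | New statuses |
|---|---|---|---|
| $\mathsf A\,\mathsf B$ | $(7,6),\ (6,7)$ | $\mathsf A\,\mathsf B$ | $(7,6),\ (6,7)$ |
| $\mathsf A'\,\mathsf C$ | $(9,4),\ (7,6)$ | $\mathsf A\,\mathsf C$ | $(9,10),\ (9,10)$ |
| $\mathsf A\,\mathsf C$ | $(11,8),\ (9,10)$ | $\mathsf B\,\mathsf C'$ | $(10,9),\ (7,12)$ |
| $\mathsf A'\,\mathsf B$ | $(11,8),\ (10,9)$ | $\mathsf A\,\mathsf C'$ | $(11,14),\ (11,14)$ |
| $\mathsf B\,\mathsf C$ | $(14,11),\ (11,14)$ | $\mathsf B\,\mathsf C$ | $(14,11),\ (11,14)$ |

Apply the following in order, inserting single cells to reach the required starting statuses:

1. Sequence I on $\mathsf A_1,\mathsf A_2,\mathsf B_1,\mathsf C_1$.
2. Sequence I, shifted by $(6,6)$, on $\mathsf A_1,\mathsf A_2,\mathsf B_2,\mathsf C_2$.
3. Sequence II, shifted by $(12,12)$, on $\mathsf A_1,\mathsf B_3,\mathsf C_1,\mathsf C_2$.
4. Sequence II, shifted by $(18,18)$, on $\mathsf A_2,\mathsf B_4,\mathsf C_1,\mathsf C_2$.

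Single cells now bring every even wire to $(32,29)$ and every odd wire to $(29,32)$. These are the finish statuses for $k=34$, and further single cells handle larger $k$. This proves part 3. ∎

## 6. Proof of Theorem 1.4 on large uniformities

We first prove an upper bound that nearly matches Proposition 4.2. We use the fact that $\mathbb EX_0X_1$ is finite. Indeed, conditioning on $\xi_0$ shows that it is at most $\mathbb E\log^2(1+1/\xi_0)$.

**Proposition 6.1.** *For every nonempty set $P\subseteq\mathbb Z_r$ of even residues,*
$$z(k,r)\le\frac{r-1}r\Big(k-1-\Delta(P)+O\big(|P|+\sqrt r\log(2|P|)\big)\Big),$$
*where the implied constant is absolute.*

*Proof.* By (1) we may assume that $t\ge1$. Let $H$ have no $k$-zigzag. The idea is to start each edge at a time chosen from its gaps. For a labelled $r$-set $x$, put
$$\rho_j(x)=\frac{n-r+1}{(r-1)(G_j-1)}.$$
Cut $\mathbb Z_r$ just before $p$ and just before $p+t$, for every $p\in P$. Call $j$ *inner* if there is no cut next to it. At most $4|P|$ indices are not inner. Let $Y_p(x)$ be the sum of $\rho_j(x)$ over the inner $j\in I_p$.

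Put $\eta=r^{-1/2}$. Let $\zeta_p$, $p\in P$, be independent with $\Pr(\zeta_p\le s)=\exp(-e^{-s})$, and let $p(x)\in P$ minimise $\eta Y_p(x)-\zeta_p$. Almost surely there are no ties. By the standard property of this distribution,
$$\pi_p(x):=\Pr(p(x)=p)=\frac{e^{-\eta Y_p(x)}}{\sum_{p'\in P}e^{-\eta Y_{p'}(x)}}.$$

Along a $j$-line, only $\rho_{j-1}$ and $\rho_{j+1}$ vary. An inner index $j\pm1$ lies in exactly the same sets $I_p$ as $j$. So on this line,
$$Y_p(x)=\text{const}_p+\mathbf 1[j\in I_p]\,\varphi(x),\tag6$$
where $\varphi$ is convex and $0\le\varphi\le\rho_{j-1}+\rho_{j+1}$. Call $x$ *active* on its $j$-line if $j\in I_{p(x)}$. By (6), the active positions form an interval. Moreover, $p(x)$ has one value on this interval and one value off it.

**Claim.** *If $N_j$ is the number of $j$-lines with an active position, then*
$$r|H|\le qrL+\sum_{j\in\mathbb Z_r}N_j.$$

*Proof.* Let $e(x,j)\in\{0,\dots,r-1\}$ be the residue of $j-p(x)$. Thus $x$ is active on its $j$-line exactly when $e(x,j)<t$. Call a state *marked* if $e(x,j)=0$. Call a step from $(x,j)$ to $(x',j+1)$ an *ascent* if $e(x',j)>e(x,j)$.

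Consider a chain with $A$ ascents and $B\ge1$ marked states, the first at time $j_1$. Follow the quantity $j-e(x^j,j)$ along the chain from that time. Replacing $x^j$ by $x^{j+1}$ lowers it by less than $r$ at an ascent, and otherwise does not lower it. Advancing the time raises it by $r$ on reaching a marked state, and otherwise leaves it unchanged. Hence
$$b-e(x^b,b)\ge j_1+r(B-1-A).$$
Since $j_1$ is even, Proposition 2.1 gives $b\le j_1+qr+t-1$. It follows that
$$B\le q+A+\mathbf 1[e(x^b,b)<t].$$
This also holds when $B=0$.

Sum over the chains, with times taken modulo $r$. There are $r|H|$ marked states and at most $rL$ chains. On a given $j$-line, an ascent can occur only on leaving the active interval. So there is at most one, and if there is one, the last edge of the line is not active. Each line therefore contributes at most $1$ to the last two terms, and nothing if it has no active position. ∎

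Let $\psi_j(x)=\sum_{p:\,j\in I_p}\pi_p(x)$. A $j$-line has an active position exactly when a minimiser $x^*$ of $\varphi$ on it is active, which has probability $\psi_j(x^*)$. By (6), $\psi_j$ is an $\eta$-Lipschitz function of $\varphi$ on the line. So for every $x$ on the line,
$$\psi_j(x^*)\le\psi_j(x)+\eta\big(\rho_{j-1}(x)+\rho_{j+1}(x)\big).$$
Average this over the $G_j-1$ positions and sum over the lines. With $x$ a uniformly random labelled $r$-set, the Claim gives
$$\frac{r|H|}L\le qr+\mathbb E\sum_{p\in P}\pi_p\sum_{j\in I_p}\rho_j+2\eta r\,\mathbb E\rho_0\rho_1.$$

The entropy of $\pi$ is at most $\log|P|$, so $\sum_p\pi_pY_p\le\min_pY_p+\eta^{-1}\log|P|$. The indices that are not inner contribute at most $4|P|$, because $\mathbb E\rho_j\le1$.

Now let $n\to\infty$. The vector $(\rho_j)$ converges in distribution to $(SX_j/(r-1))$. Dominated convergence and the independence used in Proposition 4.2 give
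$$\mathbb E\min_{p\in P}\sum_{j\in I_p}\rho_j\to t-\Delta(P),\qquad\mathbb E\rho_0\rho_1\to\frac{r-2}{r-1}\,\mathbb EX_0X_1.$$
The proposition follows. ∎

**Proof of Theorem 1.4.** Put $\sigma^2=\frac12r\log r$ and
$$Z_r(s)=\sigma^{-1}\sum_{1\le j\le sr}(1-X_j).$$
We show that $Z_r$ converges in distribution to $W$ in the uniform topology, and that $\sup_{s\le1}|Z_r(s)|$ is uniformly integrable.

The variable $1/X_j$ has density $se^{-s}$. For $X_j'=\min(X_j,\sqrt r)$ this gives
$$\mathbb E(X_j-X'_j)=O(r^{-1/2}),\qquad\operatorname{Var}X_j'=\tfrac12\log r+O(1).$$
Replacing each $1-X_j$ by $\mathbb EX_j'-X_j'$ thus changes $Z_r$ uniformly by $o(1)$ in $L^1$. Adjacent terms have bounded covariance, and the $j$th term depends only on $\xi_{j-1}$ and $\xi_j$.

Choose integers $\ell\to\infty$ with $\ell=o(\sqrt{\log r})$. Omit the term $j=r$ and every $\ell$th term. By Doob's inequality, this changes $Z_r$ uniformly by $o(1)$ in $L^2$. The remaining terms form independent blocks. Every partial sum within a block is at most $\ell\sqrt r=o(\sigma)$ in absolute value, and each complete block has variance $(1+o(1))\ell\sigma^2/r$. The invariance principle for independent triangular arrays satisfying Lindeberg's condition [8] now gives the convergence to $W$. Doob's inequality for the block sums gives the uniform integrability.

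To prove the theorem, it suffices to treat sequences along which $t/r\to\theta$. Along such a sequence,
$$\Delta(\mathbb Z_r)/\sigma\to\mu(\theta).$$
For fixed $K$, take $P=\{2\lfloor ir/(2K)\rfloor:0\le i<K\}$. Then
$$\Delta(P)/\sigma\to\mathbb E\max_{0\le i<K}\big(W(i/K+\theta)-W(i/K)\big),$$
and the right side tends to $\mu(\theta)$ as $K\to\infty$. For fixed $K$, the error in Proposition 6.1 is $O_K(\sqrt r)=o(\sigma)$. Propositions 4.2 and 6.1 complete the proof. ∎

## 7. Concluding remarks

- We have not determined $z(k,r)$ for every pair. Where Theorem 1.2 applies, its exact value remains unknown. The constant $1/128$ has not been optimised.

- The eight pairs for which we cannot decide whether (1) is asymptotically sharp are $r=4$ with $k\in\{4,7,11\}$, and $r=6$ with $k\in\{4,10,16,22,28\}$. The first three are the only unknown values of $z(k,4)$.

- When $t/r$ tends to $0$ or $1$, Theorem 1.4 says only that the loss in (1) is $o(\sqrt{r\log r})$. It would be interesting to find its order in these ranges, particularly when $r$ divides $k$.

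## References

[1] P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.

[2] P. Frankl and Z. Füredi, Exact solution of some Turán-type problems, *J. Combin. Theory Ser. A* 45 (1987), 226–262.

[3] Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte, Tight paths in convex geometric hypergraphs, *Advances in Combinatorics* 2020:1; arXiv:2002.09457.

[4] Z. Füredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstraëte, Extremal problems for convex geometric hypergraphs and ordered hypergraphs, arXiv:1906.04575.

[5] Z. Füredi, D. Mubayi, J. O'Neill and J. Verstraëte, Extremal problems for pairs of triangles, arXiv:2010.11100.

[6] Y. S. Kupitz and M. Perles, Extremal theory for convex matchings in convex geometric graphs, *Discrete Comput. Geom.* 15 (1996), 195–220.

[7] D. Mubayi and J. Verstraëte, Kalai's conjecture for tight trees, arXiv:2609.08012.

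[8] Yu. V. Prokhorov, Convergence of random processes and limit theorems in probability theory, *Theory Probab. Appl.* 1 (1956), 157–214.
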